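\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Dsg}{\operatorname{D}_{\operatorname{sg}}}
\newcommand{\Dgr}{\operatorname{D}^{\operatorname{gr}}_{\operatorname{sg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\Lvl}{Lvl}
\DeclareMathOperator{\gt}{gt}
\DeclareMathOperator{\udim}{udim}
\DeclareMathOperator{\str}{str}
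\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\title{Orlov spectra of hypersurface singularities: sharp dimension-free bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ballard, Favero and Katzarkov bounded the Orlov spectrum of the singularity category of an isolated hypersurface singularity $S$ by $2(\dim S+2)\ell_\tau-1$, where $\ell_\tau$ is the Loewy length of the Tjurina algebra. We remove the dependence on the dimension. Every nonzero object has generation time at most $4\ell_\tau-2$, and at most $2\ell_\mu-2$, where $\ell_\mu$ is the Loewy length of the Milnor algebra. Both coefficients, $4$ and $2$, are best possible, and the second bound is sharp up to an additive constant. The main step is to show that a long composition of co-ghost maps of matrix factorizations vanishes to high order at the singular point. For Calabi--Yau hypersurfaces, we lower the bound on the generation time of a monodromy orbit from cubic to quadratic in the dimension, with optimal leading term.
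\end{abstract}

\maketitle

\section{Introduction}

An object $G$ of a triangulated category has generation time $\gt(G)\le N$ if every object can be assembled from $G$ using sums, shifts, summands and $N$ cones. The notion goes back to A.~Bondal and M.~Van den Bergh \cite{BV}. R.~Rouquier \cite{Ro} studied the least generation time, and D.~Orlov \cite{O2} proposed to study the set of all finite generation times. This set is the Orlov spectrum, and its supremum is the ultimate dimension, $\udim$. For the derived category of a smooth projective variety of dimension at least two, the ultimate dimension has recently been shown to be infinite \cite{Unb}. Isolated hypersurface singularities behave differently.

Let $k$ be an algebraically closed field of characteristic zero, and let $R=k[[x_1,\dots,x_n]]$ have maximal ideal $\m$. Let $0\ne w\in\m^2$ be such that $S=R/(w)$ is an isolated singularity. Equivalently, $J=(\partial_1w,\dots,\partial_nw)$ is $\m$-primary. Put
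\[
\ell_\mu=\LL(R/J),\qquad \ell_\tau=\LL\bigl(R/(w,J)\bigr),
\]
where the Loewy length $\LL$ is the least exponent for which the power of the maximal ideal vanishes. M.~Ballard, D.~Favero and L.~Katzarkov proved the following.

\begin{theorem}[\cite{BFK}]\label{thm:BFK}
Every nonzero object of $\Dsg(S)$ has generation time at most $2(\dim S+2)\ell_\tau-1$.
\end{theorem}

Their proof has two steps. Any nonzero object builds the residue field with $n$ cones, and the residue field builds any object with $2\ell_\tau-1$ cones. The costs of the two steps multiply.

Both steps have since been carried to larger classes of rings. The generation time of the residue field is bounded in work of H.~Dao and R.~Takahashi \cite{DT} and J.~Liu \cite{Li}; see also \cite{DeM}. Takahashi \cite{Ta} abstracted the first step into the notion of a uniformly dominant ring, and proved a product bound for such rings. T.~Kobayashi and Takahashi \cite{KT} and Kobayashi and Y.~Mifune \cite{KM} supplied many examples, including all Golod rings. For a hypersurface and its Jacobian ideal these results give back Theorem~\ref{thm:BFK}, which to our knowledge has remained the best general bound.

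We show that the two costs need not be multiplied, and we find the optimal coefficients in the resulting bounds. There are four results.

\smallskip
1) The dimension can be removed altogether.

\begin{theorem}\label{thm:main}
Every nonzero object $M$ of $\Dsg(S)$ satisfies
\[
\gt(M)\le \min\{2\ell_\mu,\,4\ell_\tau\}-2 .
\]
If $w\in\m^e$ with $e\ge3$, then $n(e-3)$ can be subtracted from the right side.
\end{theorem}

\noindent This is strictly smaller than the bound of Theorem~\ref{thm:BFK} for every $S$.

\smallskip
2) Neither coefficient can be lowered.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[i)] For every $n\ge4$ and every $L\ge7$, there is an isolated hypersurface singularity $S$ in $n$ variables with $\ell_\mu=L$ and $\udim\Dsg(S)\ge 2L-12$.
\item[ii)] There is a sequence of isolated hypersurface singularities $S$ along which $\ell_\tau\to\infty$ and $\udim\Dsg(S)/\ell_\tau\to4$.
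\end{enumerate}
\end{theorem}

\noindent The number of variables grows along the sequence in ii). We do not determine the best coefficient of $\ell_\tau$ in each fixed dimension.

\smallskip
3) The comparison with the residue field holds object by object. Write $\Lvl^M(X)$ for the number of cones needed to build $X$ from $M$. The two-step argument gives $\Lvl^M(X)\le(n+1)\Lvl^k(X)+n$. We replace the factor $n+1$ by $2$, which is optimal by Example~\ref{ex:fermat}.

\begin{theorem}\label{thm:level}
For all objects $X$ and $M\ne0$ of $\Dsg(S)$, one has $\Lvl^M(X)\le2\Lvl^k(X)+n$. In particular,
\[
\gt(k)\le\udim\Dsg(S)\le2\gt(k)+n.
\]
\end{theorem}

4) The graded bounds of \cite{BFK} improve in the same way.

\begin{theorem}\label{thm:graded}
Let $w$ be homogeneous of degree $e\ge3$ and let $A=k[x_1,\dots,x_n]/(w)$. For every nonzero $M\in\Dgr(A)$,
\[
\gt\bigl(M\oplus M(1)\oplus\dots\oplus M(e-1)\bigr)\le n(e-1).
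\]
If $n$ is even and $w$ is the Fermat polynomial, there is an $M$ for which the left side is at least $n(e-2)$.
\end{theorem}

\noindent The corresponding bound in \cite{BFK} is $2n(n(e-2)+1)-1$. For a Calabi--Yau hypersurface in $\mathbb P^{n-1}$, this lowers $2n(n-1)^2-1$ to $n(n-1)$; see Corollary~\ref{cor:CY}.

\smallskip
Section~\ref{sec:prelim} collects facts about levels and matrix factorizations. In Section~\ref{sec:coghost} we couple a translate of $M$ to the Koszul resolution of the diagonal. This shows that, after the first $n$, every two co-ghosts contribute one power of $\m$ to a composition, and Theorem~\ref{thm:level} follows. In Section~\ref{sec:upper} we use the Kapustin--Li pairing to limit the order of vanishing of a nonzero morphism, and we prove Theorem~\ref{thm:main}. Section~\ref{sec:lower} constructs the examples for Theorem~\ref{thm:sharp}, and Section~\ref{sec:graded} treats the graded case.

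\section{Preliminaries}\label{sec:prelim}

For an ideal $I$ and a real number $a$, the symbol $I^a$ means $I^{\lceil a\rceil}$ if $a>0$, and the unit ideal otherwise. Tensor products follow the Koszul sign rule.

\subsection{Levels and co-ghosts}
Let $\mathcal G$ be a class of objects in a triangulated category $\mathcal T$. We index levels as in \cite{BFK}. The class $\langle\mathcal G\rangle_0$ consists of the summands of finite sums of shifts of objects of $\mathcal G$. The class $\langle\mathcal G\rangle_N$ consists of the summands of objects $X$ lying in a triangle $X'\to X\to X''\to X'[1]$ with $X'\in\langle\mathcal G\rangle_{N-1}$ and $X''\in\langle\mathcal G\rangle_0$. Associativity of extensions \cite{BV} gives
\begin{equation}\label{eq:assoc}
\langle\mathcal G\rangle_{2s-1}=\langle\langle\mathcal G\rangle_1\rangle_{s-1}\qquad(s\ge1).
\end{equation}
The level $\Lvl^G(X)$ is the least $N$ with $X\in\langle G\rangle_N$, or $\infty$ if there is none, and $\gt(G)=\sup_X\Lvl^G(X)$.

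A morphism $f$ is \textbf{$G$ co-ghost} if $\Hom_{\mathcal T}(f,G[i])=0$ for all $i$. We use the co-ghost lemma, which originates in \cite{Ke}, and its converse. For both, see \cite[Section 2]{BFK}.

\begin{lemma}\label{lem:coghost}
Suppose that every object of $\mathcal T$ has a left $\langle G\rangle_0$-approximation, and let $N\ge1$. Then $X\in\langle G\rangle_{N-1}$ if and only if every composition of $N$ maps that are $G$ co-ghost, with target $X$, is zero.
\end{lemma}

The co-evaluation map supplies the approximations when $\mathcal T$ is Ext-finite, and also when $\mathcal T$ is Hom-finite with $[2]\cong\id$.

\subsection{Factorizations}
A \textbf{factorization} of $w$ is a $\Z/2$-graded $R$-module $X$ with an odd endomorphism $d_X$ such that $d_X^2=w$. It is a \textbf{matrix factorization} if $X$ is free of finite rank, and it is then \textbf{reduced} if $d_X$ has entries in $\m$. For two factorizations, $\Hom(Z,X)$ denotes the $\Z/2$-graded complex of $R$-linear maps, with differential $\delta f=d_Xf-(-1)^{|f|}fd_Z$. Its homogeneous cycles are called closed maps.

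The homotopy category $\MF(w)$ of matrix factorizations is equivalent to $\Dsg(S)$, and every object is isomorphic to a reduced one \cite{Bu,Ei}. One has $[2]\cong\id$. Since $\delta(\partial_id_X)=\partial_iw$, the morphism spaces are killed by $J$ and are finite dimensional. Thus Lemma~\ref{lem:coghost} applies to $\MF(w)$.

\begin{definition}
An even closed map $\pi\colon P\to Y$ of factorizations is a \textbf{resolution} if $P$ is a direct sum $P_0\oplus\dots\oplus P_c$ of $\Z/2$-graded modules with the following properties. One has $d_P=d_{-1}+d_0+d_1+\cdots$ with $d_i(P_j)\subset P_{j+i}$, the map $\pi$ vanishes on $P_j$ for $j>0$, and
\[
0\to P_c\xrightarrow{d_{-1}}\cdots\xrightarrow{d_{-1}}P_0\xrightarrow{\ \pi\ }Y\to0
\]
is exact. We do not require $P$ to be finitely generated.
\end{definition}

\begin{lemma}\label{lem:res}
If $P\to Y$ is a resolution and $Z$ is a matrix factorization, then $\Hom(Z,P)\to\Hom(Z,Y)$ is a surjective quasi-isomorphism.
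\end{lemma}

\begin{proof}
Since $Z$ is free, the map is surjective, and its kernel $K=\bigoplus_jK_j$ is exact for composition with $d_{-1}$. Let $\phi\in K$ be a cycle with lowest component $\phi_j$. Then $d_{-1}\phi_j=0$, so $\phi_j=d_{-1}\psi$ with $\psi\in K_{j+1}$. The cycle $\phi-\delta\psi$ has no components of index at most $j$. Repeating this finitely often shows that $\phi$ is a boundary in $K$.
\end{proof}

Let $\Lambda$ be the exterior algebra over $k$ on odd generators $\theta_1,\dots,\theta_r$, and let $\iota_i$ be the contraction dual to $\theta_i$. The Koszul factorization $\{a_1,\dots,a_r;b_1,\dots,b_r\}$ of $\sum a_ib_i$ is $\Lambda\otimes_kR$ with differential $\sum(a_i\iota_i+b_i\theta_i)$. If $w=\sum a_ib_i$ and the $a_i$ form a regular sequence, it is a resolution of $R/(a_1,\dots,a_r)$, and it represents this module in $\Dsg(S)$ up to shift \cite{Dy}. In particular, $k$ is represented by a resolution of $R/\m$.

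The next lemma lets us discard squares. The functors in its proof are Kn\"orrer's \cite{Kn}.

\begin{lemma}\label{lem:square}
Let $z$ be a new variable. Every nonzero object of $\MF(w)$ has generation time at most $N$ if and only if the same is true of $\MF(w+z^2)$.
\end{lemma}

\begin{proof}
Consider the exact functors $\Phi X=X\otimes\{z;z\}$ and $\Psi Y=Y/zY$ between the two categories. Clearly $\Psi\Phi X\cong X\oplus X[1]$. Both $\Phi\Psi Y$ and the cone of $z\colon Y\to Y$ are resolutions of $Y/zY$ over $R[[z]]$, so they are isomorphic by Lemma~\ref{lem:res}. Since $2z=\partial_z(w+z^2)$ is null-homotopic, $\Phi\Psi Y\cong Y\oplus Y[1]$.

Assume the statement for $w$, and let $M\ne0$ and $Y$ be objects of $\MF(w+z^2)$. Then $\Psi M\ne0$, so $\Psi Y\in\langle\Psi M\rangle_N$. Applying $\Phi$ gives $Y\in\langle M\rangle_N$. The converse is symmetric.
\end{proof}

\subsection{Powers of a coordinate ideal}
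Let $I=(x_1,\dots,x_r)$ with $1\le r\le n$. For an integer $a\ge0$, the $a$-th power of the homogeneous maximal ideal of $k[x_1,\dots,x_r]$ has a linear resolution: the $j$-th term is generated in degree $a+j$. Extending scalars to $R$ gives a finite free resolution $L^a\to I^a$. By comparing degrees, we see that
\begin{equation}\label{eq:linear}
\text{the inclusion $I^{a+1}\subset I^a$ lifts to a chain map $L^{a+1}\to L^a$ with entries in $I$.}
\end{equation}
Let $\mathcal K_I$ be the class of matrix factorizations that are resolutions of a factorization killed by $I$. The following is an instance of the ghost lemma for cohomological functors, as in \cite{Ro}.

\begin{lemma}\label{lem:order}
Let $s\ge1$ and $X\in\langle\mathcal K_I\rangle_{s-1}$. Every closed map of matrix factorizations $f\colon Z\to X$ with entries in $I^s$ is null-homotopic.
\end{lemma}

\begin{proof}
Fix $Z$ and consider the cohomological functors
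\[
H_a(X)=H^*\bigl(I^a\Hom(Z,X)\bigr)\cong H^*\bigl(L^a\otimes_R\Hom(Z,X)\bigr).
\]
The isomorphism holds because $\Hom(Z,X)$ is free and $L^a$ is bounded. There are natural maps $H_{a+1}\to H_a$.

Let $X\to Y$ be a resolution with $IY=0$. By Lemma~\ref{lem:res}, and because $L^a$ is a bounded complex of free modules, $H_a(X)\cong H^*(L^a\otimes_R\Hom(Z,Y))$. By \eqref{eq:linear}, the map $H_{a+1}(X)\to H_a(X)$ is zero. Hence these maps vanish on $\langle\mathcal K_I\rangle_0$.

We claim that $H_s\to H_0$ vanishes on $\langle\mathcal K_I\rangle_{s-1}$. For $s\ge2$, take a triangle $X'\to X\to X''\to X'[1]$ with $X'\in\langle\mathcal K_I\rangle_{s-2}$ and $X''\in\langle\mathcal K_I\rangle_0$. The image in $H_{s-1}(X)$ of a class in $H_s(X)$ dies in $H_{s-1}(X'')$. It therefore comes from $H_{s-1}(X')$, and by induction it dies in $H_0(X)$. The property passes to summands, which proves the claim. Finally, $f$ defines a class in $H_s(X)$ whose image in $H_0(X)$ is its homotopy class.
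\end{proof}

\section{Co-ghosts and powers of the maximal ideal}\label{sec:coghost}

The construction in this section modifies the Koszul factorization of the diagonal, for which see \cite{Dy,PV}. It extends the observation in \cite{BFK} that $k$ is a summand of the Koszul complex of $M$ on $x_1,\dots,x_n$. The new ingredient is the translate $d_M(x-t)$, which equals $d_M$ at $t=0$ and vanishes at $t=x$. For a related additivity of levels under biexact functors, see \cite{LS}.

\begin{theorem}\label{thm:vanish}
Let $M$ be a nonzero object of $\MF(w)$ and let $X$ be a reduced matrix factorization. If $f\colon Z\to X$ is a composition of $N$ maps that are $M$ co-ghost, then $f$ is homotopic to a closed map with entries in $\m^{(N-n)/2}$.
\end{theorem}

\begin{proof}
We may take $M$ reduced. Choose homogeneous bases, so that $X=\bar X\otimes_kR$ and $M=\bar M\otimes_kR$, and regard the differentials as matrices of power series.

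Let $R'=R[[t_1,\dots,t_n]]$ and $\mathfrak t=(t_1,\dots,t_n)\subset R'$. The $t_i$ and the $x_i-t_i$ together form a system of coordinates on $R'$. The series $w(x)-w(t)-w(x-t)$ vanishes when either group of coordinates is set to zero. Hence
\begin{equation}\label{eq:cross}
w(x)-w(t)-w(x-t)=\sum_{i=1}^n(x_i-t_i)g_i\qquad\text{with }g_i\in\mathfrak t.
\end{equation}
Let $\Lambda$ be the exterior algebra on $\theta_1,\dots,\theta_n$. On $P=\Lambda\otimes_k\bar X\otimes_k\bar M\otimes_kR'$, define
\[
d_P=\sum_{i=1}^n\bigl((x_i-t_i)\iota_i+g_i\theta_i\bigr)+d_X(t)+d_M(x-t).
\]
The three terms are odd and act on different tensor factors, so they anticommute. By \eqref{eq:cross}, $d_P^2=w(x)$. We regard $P$ as a factorization of $w$ over $R$.

\emph{Step 1: $X$ is a retract of $P$.} Let $\pi\colon P\to X\otimes_k\bar M$ kill the terms of positive exterior degree and set $t=x$. Give the target the differential $d_X\otimes1$. The map $\pi$ is closed because $d_M(0)=0$. The $x_i-t_i$ form a regular sequence, so the exterior degree makes $\pi$ a resolution.

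Since $M\ne0$ and $d_M$ is injective, there is a nonzero even vector $\varepsilon\in\bar M$. Choose an even functional $\varepsilon^*$ with $\varepsilon^*(\varepsilon)=1$. By Lemma~\ref{lem:res}, the closed map $\id_X\otimes\,\varepsilon$ lifts to a closed map $\sigma\colon X\to P$. With $\rho=(1\otimes\varepsilon^*)\pi$, we have $\rho\sigma=\id_X$.

\emph{Step 2: $P$ is filtered by copies of $M$.} Give a monomial $\theta_{i_1}\cdots\theta_{i_j}t^\alpha$ the weight $2|\alpha|+n-j$. Let $P^s$ be the part of $P$ of weight at least $s$, that is,
\[
P^s=\bigoplus_{j=0}^n\Lambda^j\otimes_k\bar X\otimes_k\bar M\otimes_k\mathfrak t^{(s-n+j)/2}.
\]
Then $P^0=P$. Since $\rho$ sees only the term $j=0$,
\begin{equation}\label{eq:rho}
\rho(P^s)\subset\m^{(s-n)/2}X.
\end{equation}
The operator $(x_i-t_i)\iota_i$ raises the weight by at least one. So does $g_i\theta_i$, because $g_i\in\mathfrak t$. The operators $d_X(t)$ and $d_M(x-t)-d_M(x)$ have entries in $\mathfrak t$, so they raise the weight by at least two. Therefore $P^s$ is stable under $d_P$, and the induced differential on $P^s/P^{s+1}$ is $d_M(x)$. There are finitely many monomials of weight $s$. So $P^s/P^{s+1}$ is a finite direct sum of copies of $M$ and $M[1]$.

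\emph{Step 3: each co-ghost moves one step down the filtration.} Write $f=f_1\cdots f_N$, where $f_s\colon X_s\to X_{s-1}$ is $M$ co-ghost, $X_0=X$ and $X_N=Z$. We construct closed maps $\phi_s\colon X_s\to P^s$ that are homotopic to $\sigma f_1\cdots f_s$ as maps to $P$. Start with $\phi_0=\sigma$.

Given $\phi_s$ with $s<N$, consider the composition
\[
X_{s+1}\xrightarrow{f_{s+1}}X_s\xrightarrow{\phi_s}P^s\to P^s/P^{s+1}.
\]
By Step 2 and the co-ghost property, it equals $\delta h$ for some odd map $h$. Since $X_{s+1}$ is free, $h$ lifts to an odd map $\tilde h\colon X_{s+1}\to P^s$. Then $\phi_{s+1}=\phi_sf_{s+1}-\delta\tilde h$ is closed and takes values in $P^{s+1}$.

Thus $f=\rho\sigma f$ is homotopic to $\rho\phi_N$, which has entries in $\m^{(N-n)/2}$ by \eqref{eq:rho}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Take $X$ reduced and suppose $X\in\langle k\rangle_s$. Then $X\in\langle\mathcal K_\m\rangle_s$. By Theorem~\ref{thm:vanish}, a composition of $2s+n+1$ co-ghosts for $M$ with target $X$ is homotopic to a map with entries in $\m^{s+1}$. It is zero in $\MF(w)$ by Lemma~\ref{lem:order}. Lemma~\ref{lem:coghost} gives $X\in\langle M\rangle_{2s+n}$.
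\end{proof}

\section{Isolated singularities: the upper bound}\label{sec:upper}

We now bound the order to which a nonzero morphism can vanish. To cancel the $n$ in Theorem~\ref{thm:vanish}, we must improve on the Loewy length by $n/2$. The gain comes from the $n$ derivatives in the Kapustin--Li formula, whose nondegeneracy was proved by D.~Murfet. We write $\str$ for the supertrace.

\begin{theorem}[{\cite{Mu}, \cite[Theorem 3.4]{DM}}]\label{thm:KL}
For matrix factorizations $X$ and $Z$, the formula
\[
(f,g)\longmapsto\sum_{\sigma\in\mathfrak S_n}\operatorname{sgn}(\sigma)\operatorname{Res}
\begin{bmatrix}\str\bigl(fg\,\partial_{\sigma(1)}d_X\cdots\partial_{\sigma(n)}d_X\bigr)\,dx_1\wedge\dots\wedge dx_n\\ \partial_1w,\dots,\partial_nw\end{bmatrix}
\]
induces a nondegenerate pairing between $H^*\Hom(Z,X)$ and $H^*\Hom(X,Z)$.
\end{theorem}

The only property of the residue that we need is that it vanishes when the numerator lies in $J$.

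If $w\in\m^e$, the entries of $d_X$ need not lie in $\m^{e/2}$. We can arrange this in a weighted sense by passing to a larger model of $X$. Call a matrix factorization \textbf{weighted} if it is given a homogeneous basis and a number $\omega(b)\in\frac12\Z$ for each basis vector $b$. A map of weighted matrix factorizations has \textbf{weight at least $a$} if, for all basis vectors $b$ and $b'$, the coefficient of $b'$ in the image of $b$ lies in $\m^{a+\omega(b)-\omega(b')}$. These lower bounds add under composition, and applying $\partial_i$ to a matrix lowers them by one. An endomorphism of weight at least $a$ has supertrace in $\m^a$.

\begin{lemma}\label{lem:weights}
Let $w\in\m^e$. To each matrix factorization $X$ one can attach a weighted matrix factorization $X'$ and an isomorphism $X\cong X'$ in $\MF(w)$, so that the following hold.
\begin{enumerate}
\item[i)] The differential $d_{X'}$ has weight at least $e/2$.
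\item[ii)] If a closed map $Z\to X$ has entries in $\m^a$, for an integer $a\ge0$, then the corresponding homotopy class $Z'\to X'$ contains a closed map of weight at least $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma=R[d]/(d^2-w)$ with $d$ odd. Factorizations are $\Z/2$-graded $\Gamma$-modules, even closed maps are their homomorphisms, and free $\Gamma$-modules are contractible factorizations. For $c\in\frac12\Z$ put
\[
F^c\Gamma=\m^c\oplus\m^{c-e/2}d .
\]
This filtration is multiplicative because $w\in\m^e$. The associated graded ring $\gr\Gamma$ is free of rank two over $\gr R=k[x_1,\dots,x_n]$, and so is Noetherian.

A filtered free module will mean a finite sum of copies of the ring, with shifted parities and filtrations. A filtered surjection is strict if it is surjective on each $F^c$. All filtrations below exhaust the module at a finite stage and define the $\m$-adic topology, by the Artin--Rees lemma. They are therefore complete and separated. Hence a filtered map that is surjective on $\gr$ is a strict surjection, and one that is bijective on $\gr$ is a filtered isomorphism.

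Filter $\Omega_0=X$ by $F^cX=F^c\Gamma\cdot X$. A basis of $X$, placed in weight zero, gives a strict surjection $E_0\to\Omega_0$ from a filtered free $\Gamma$-module. Give the kernel $\Omega_1$ the induced filtration. Lifting homogeneous generators of $\gr\Omega_1\subset\gr E_0$ gives a strict surjection $E_1\to\Omega_1$ from a filtered free $\Gamma$-module. Continuing, we get exact sequences
\begin{equation}\label{eq:syz}
0\to\Omega_{j+1}\to E_j\to\Omega_j\to0
\end{equation}
that remain exact on $\gr$. They split over $R$, so each $\Omega_j$ is a matrix factorization. Since $E_j$ is contractible, the connecting map $\Omega_j\to\Omega_{j+1}[1]$ is an isomorphism in $\MF(w)$. It is natural for maps of such sequences.

Put $X'=\Omega_{2n}$, so that $X\cong X'[2n]=X'$. Each $\gr E_j$ is free over $\gr R$. By Hilbert's syzygy theorem, so is $\gr X'$. Lifting a homogeneous basis makes $X'$ a filtered free $R$-module, that is, a weighted matrix factorization. For these weights, a map has weight at least $a$ exactly when it sends each $F^c$ into $F^{c+a}$. Since $d\in F^{e/2}\Gamma$, we get i).

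For ii), let $f\colon Z\to X$ be even and closed with entries in $\m^a$. Then
\[
f(F^cZ)\subset F^c\Gamma\cdot\m^aX\subset F^{c+a}X .
\]
By strictness, $f$ lifts step by step to $\Gamma$-linear maps between the sequences \eqref{eq:syz} for $Z$ and for $X$ that raise the filtration by $a$. The induced map $Z'\to X'$ is the one required. If $f$ is odd, view it as an even map to $X[1]$ and use the shifts of the sequences for $X$.
\end{proof}

\begin{proposition}\label{prop:order}
Let $w\in\m^e$ with $e\ge2$. Let $f\colon Z\to X$ be a closed map of matrix factorizations with entries in $\m^a$, where $a\ge0$ is an integer. If $f$ is not null-homotopic, then
\[
a+\frac{n(e-2)}2\le\min\{\ell_\mu,\,2\ell_\tau\}-1.
\]
\end{proposition}

\begin{proof}
Put $T=\lceil a+n(e-2)/2\rceil$. By Lemma~\ref{lem:weights}, $f$ corresponds to a closed map $f'\colon Z'\to X'$ of weight at least $a$. By Theorem~\ref{thm:KL}, some homogeneous class in $H^*\Hom(X',Z')$ pairs nontrivially with $f'$. By Lemma~\ref{lem:weights} ii) with exponent zero, this class has a representative $g'$ of weight at least zero. Then $h=f'g'$ is closed and has weight at least $a$.

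Write $w_0=w$ and $\eta_0=\frac12d_{X'}$. For $1\le i\le n$ write $w_i=\partial_iw$ and $\eta_i=\partial_id_{X'}$. Each $\eta_i$ is odd, has weight at least $(e-2)/2$, and satisfies $\delta\eta_i=w_i$. Therefore
\[
b_i:=(-1)^i\str(h\,\eta_0\cdots\widehat{\eta_i}\cdots\eta_n)\in\m^T\qquad(0\le i\le n).
\]
Some term of the sum in Theorem~\ref{thm:KL} is nonzero. After renumbering the variables we may thus assume $b_0\notin J$. This already gives $T\le\ell_\mu-1$.

The supertrace kills boundaries. Applying it to $\delta(h\eta_0\cdots\eta_n)$ gives $\sum_{i=0}^nb_iw_i=0$. So $b=(b_0,\dots,b_n)$ lies in the module $\Sigma\subset R^{n+1}$ of syzygies of $w_0,\dots,w_n$. Let $Q=R/(w,J)$ and $\ell=\ell_\tau$. A free resolution of $Q$ beginning with $R^{n+1}\to R$ shows that
\[
\Tor_1^R(\m^c,Q)=(\Sigma\cap\m^cR^{n+1})/\m^c\Sigma .
\]
By \eqref{eq:linear}, the inclusion $\m^{2\ell}\subset\m^\ell$ lifts to a map of free resolutions with entries in $\m^\ell$. Since $\m^\ell Q=0$, it induces zero on $\Tor_1^R(-,Q)$. In other words,
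\[
\Sigma\cap\m^{2\ell}R^{n+1}\subset\m^\ell\Sigma.
\]
The zeroth coordinate of any element of $\Sigma$ lies in $(J:w)$. If $T\ge2\ell$, we would get
\[
b_0\in\m^\ell(J:w)\subset(w,J)(J:w)\subset J,
\]
a contradiction. Hence $T\le2\ell_\tau-1$.
\end{proof}

Theorem~\ref{thm:vanish} and Proposition~\ref{prop:order} together give the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $w\in\m^e$ with $e\ge3$. Let $N$ be an integer with $0\le N\le\gt(M)$. By Lemma~\ref{lem:coghost}, there is a nonzero composition of $N$ co-ghosts for $M$; for $N=0$ take $\id_M$. We may take its target reduced. By Theorem~\ref{thm:vanish}, it has a representative with entries in $\m^a$, for a nonnegative integer $a\ge(N-n)/2$. Proposition~\ref{prop:order} gives
\[
\frac{N-n}2+\frac{n(e-2)}2\le\min\{\ell_\mu,2\ell_\tau\}-1 .
\]
That is, $N\le\min\{2\ell_\mu,4\ell_\tau\}-2-n(e-3)$.

In general, the splitting lemma gives coordinates in which
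\[
w=w'(x_1,\dots,x_c)+x_{c+1}^2+\dots+x_n^2,
\]
with $w'$ of order at least three. If $c>0$, then $w'$ and $w$ have the same Milnor and Tjurina algebras, and Lemma~\ref{lem:square} reduces us to the case just treated. If $c=0$, then $\ell_\mu=\ell_\tau=1$, and Lemma~\ref{lem:square} reduces us to $S=k[x]/(x^2)$. There every object is a sum of copies of $k$, so every nonzero object has generation time zero.
\end{proof}

\begin{remark}
Completeness is not essential. Let $S_0$ be a Noetherian local ring with completion $S$. Then $S_0$ is a Gorenstein isolated singularity, so its stable Hom modules between maximal Cohen--Macaulay modules have finite length. Hence $\Dsg(S_0)\to\Dsg(S)$ is fully faithful. A fully faithful exact functor preserves levels, so Theorems~\ref{thm:main} and~\ref{thm:level} hold for $S_0$.
\end{remark}

\section{Isolated singularities: slow generators}\label{sec:lower}

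Our slow generators are structure sheaves of smooth subvarieties of half the ambient dimension.

\begin{proposition}\label{prop:half}
Let $n=2r$, let $I=(x_1,\dots,x_r)$, and suppose $w=\sum_{i=1}^rx_ig_i$. Put $M_I=\{x_1,\dots,x_r;g_1,\dots,g_r\}$.
\begin{enumerate}
\item[i)] One has $H^*\End(M_I)=R/(I,g_1,\dots,g_r)\ne0$, generated by the identity.
\item[ii)] If a closed map $Z\to X$ of matrix factorizations has entries in $I^s$, for an integer $s\geq 1$, and is not null-homotopic, then $\Lvl^{M_I}(X)\ge2s$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $J\subset(I,g_1,\dots,g_r)\subset\m$. So the $g_i$ form a system of parameters, and hence a regular sequence, in $R/I$. By Lemma~\ref{lem:res}, $\End(M_I)$ is quasi-isomorphic to $\Hom(M_I,R/I)$. This is the Koszul complex of the $g_i$ over $R/I$, and its cohomology is generated by the augmentation. This proves i).

By i), every morphism between finite sums of shifts of $M_I$ is represented by $\phi\otimes\id_{M_I}$, for an even map $\phi$ of finite free $\Z/2$-graded $R$-modules. Its cone is $C\otimes_RM_I$, where $C$ is the cone of $\phi$. This is a resolution of $C/IC$, so it lies in $\mathcal K_I$. Every object of $\langle M_I\rangle_1$ is a summand of such a cone. By \eqref{eq:assoc}, we get $\langle M_I\rangle_{2s-1}\subset\langle\mathcal K_I\rangle_{s-1}$. Now ii) follows from Lemma~\ref{lem:order}.
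\end{proof}

\begin{example}\label{ex:fermat}
Let $n=2r$ and $w=\sum_{i=1}^r(x_i^e-y_i^e)$ with $e\ge3$. Let $\zeta\ne1$ be an $e$-th root of unity. After linear changes of coordinates, Proposition~\ref{prop:half} applies to both $I=(x_i-y_i)_i$ and $I'=(x_i-\zeta y_i)_i$. By i),
\[
H^*\End(M_{I'})=k[y_1,\dots,y_r]/(y_1^{e-1},\dots,y_r^{e-1}),
\]
and $x_i-y_i$ acts as $(\zeta-1)y_i$. So $\prod_i(x_i-y_i)^{e-2}$ is not null-homotopic on $M_{I'}$. By ii),
\[
\Lvl^{M_I}(M_{I'})\ge n(e-2).
\]
On the other hand, the $y_i^{e-1}$ act as zero on $M_{I'}$. Taking their cones shows that, up to shift, $M_{I'}$ is a summand in $\Dsg(S)$ of the module $R/(I',y_1^{e-1},\dots,y_r^{e-1})$. This module has Loewy length $r(e-2)+1$, so $\Lvl^k(M_{I'})\le r(e-2)$. Letting $e$ grow, we see that the factor $2$ in Theorem~\ref{thm:level} is optimal, already for $n=2$.
\end{example}

For Theorem~\ref{thm:sharp} we need an object on which a much higher power of a coordinate survives, relative to the Loewy length. We get one by stringing together all the indecomposable factorizations of $z^m$.

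\begin{lemma}\label{lem:zigzag}
Let $m\ge3$ and $h=u^4+uv^3$. There is a matrix factorization $Y$ of $z^m+h$ over $k[[z,u,v]]$ on which $z^{m-2}$ is not null-homotopic.
\end{lemma}

\begin{proof}
For $1\le j\le m-1$, let $E_j$ be the matrix factorization of $z^m$ over $k[[z]]$ with even basis vector $p_j$, odd basis vector $q_j$, and
\[
dq_j=z^jp_j,\qquad dp_j=z^{m-j}q_j .
\]
Let $E=\bigoplus_jE_j$. Define even closed endomorphisms $\alpha$ and $\beta$ of $E$ whose only nonzero components, for $1\le j\le m-2$, are
\begin{align*}
\alpha&\colon E_j\to E_{j+1},& p_j&\mapsto zp_{j+1},& q_j&\mapsto q_{j+1}&&(j\text{ odd}),\\
\beta&\colon E_{j+1}\to E_j,& p_{j+1}&\mapsto p_j,& q_{j+1}&\mapsto zq_j&&(j\text{ even}).
\end{align*}
Both maps land in the summands of even index and kill those summands. So $\alpha^2=\alpha\beta=\beta\alpha=\beta^2=0$. Letting $u$ and $v$ act as $\alpha$ and $\beta$ makes $E$ a factorization of $z^m+h$ over $k[[z,u,v]]$, killed by $(u,v)^2$.

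Write $h(u,v)-h(u',v')=(u-u')h_1+(v-v')h_2$, with $h_1,h_2$ cubic forms in $u,v,u',v'$, and substitute $u'=\alpha$, $v'=\beta$. Let $Y$ be the free module $\Lambda(\theta_1,\theta_2)\otimes_kE\otimes_{k[[z]]}k[[z,u,v]]$, with $u$ and $v$ acting on the last factor, and put
\[
d_Y=d_E+(u-\alpha)\iota_1+(v-\beta)\iota_2+h_1\theta_1+h_2\theta_2 .
\]
Then $d_Y^2=z^m+h(u,v)-h(\alpha,\beta)=z^m+h$. Let $\pi\colon Y\to E$ be the $k[[z,u,v]]$-linear map that is the identity on $1\otimes E$ and vanishes in positive exterior degree. It is closed.

Suppose $z^{m-2}$ is null-homotopic on $Y$. Then $z^{m-2}\pi=d_EH+Hd_Y$ for an odd $k[[z,u,v]]$-linear map $H\colon Y\to E$. Each monomial of $h_i$ has degree at least two in $(\alpha,\beta)$ or degree at least two in $(u,v)$. So the terms $h_i\theta_i$ contribute nothing to $Hd_Y$. Let $\eta,H_1,H_2\colon E\to E$ be the restrictions of $H$ to $1\otimes E$, $\theta_1\otimes E$ and $\theta_2\otimes E$. Restricting the equation to these three submodules gives
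\begin{equation}\label{eq:zig}
d_E\eta+\eta d_E=z^{m-2},\qquad
\alpha\eta-\eta\alpha=H_1d_E-d_EH_1,\qquad
\beta\eta-\eta\beta=H_2d_E-d_EH_2 .
\end{equation}

Let $a_j\in k[[z]]$ be the coefficient of $p_j$ in $\eta(q_j)$. For odd $j\le m-2$, apply the second equation to $q_j$ and take the coefficient of $p_{j+1}$. For even $j\le m-2$, apply the third equation to $q_{j+1}$ and take the coefficient of $p_j$. In both cases the left side is $\pm(za_j-a_{j+1})$, and the right side lies in $(z^j)$. Thus
\[
a_{j+1}\equiv za_j\pmod{z^j}\qquad(1\le j\le m-2).
\]
By induction $a_j\in(z^{j-1})$, so $a_{m-1}\in(z^{m-2})$. Now apply the first equation of \eqref{eq:zig} to $q_{m-1}$ and take the coefficient of $q_{m-1}$. This gives $za_{m-1}\equiv z^{m-2}\pmod{z^{m-1}}$, a contradiction.
\end{proof}

For $m\ge3$, consider the polynomial and matrix factorization
\[
W_m=zy^2+z^m+u^4+uv^3,\qquad X_m=Y\otimes\{y;zy\}.
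\]
The element $z^{m-1}=\frac1m\partial_z(z^m+h)$ is null-homotopic on $Y$, and hence on $X_m$. The element $z^{m-2}$ is not null-homotopic on $X_m$, since setting $y=0$ turns $X_m$ into $Y\oplus Y[1]$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp} i)]
The Milnor algebra of $W_m$ is the tensor product of $k[y,z]/(yz,\,y^2+mz^{m-1})$ and the Milnor algebra of the binary quartic $h$. The last nonzero powers of their maximal ideals have exponents $m-1$ and $4$. So $\ell_\mu=m+4$, which takes every value $L\ge7$.

The polynomial $W_m$ lies in $I=(z,u)$, and $z^{m-2}\in I^{m-2}$. Proposition~\ref{prop:half} gives
\[
\gt(M_I)\ge\Lvl^{M_I}(X_m)\ge2(m-2)=2L-12 .
\]
This generation time is finite by Theorem~\ref{thm:main}, which settles $n=4$. For larger $n$, add squares and use Lemma~\ref{lem:square}.
\end{proof}

For part ii) we take many copies of $W_m$ and add one term of high degree. This term roughly halves the Loewy length of the Tjurina algebra, while the lower bound on the level persists. Fix $r\geq 1$ and $m\ge3$, and in $4r$ variables put
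\[
W^\circ=\sum_{i=1}^rW_m(y_i,z_i,u_i,v_i),\qquad\lambda=z_1+\dots+z_r,\qquad W=W^\circ+\lambda^{2m}.
\]

\begin{lemma}\label{lem:tjurina}
The singularity defined by $W$ is isolated, and $\ell_\tau\le\lceil r(m-1)/2\rceil+m+9r$.
\end{lemma}

\begin{proof}
Let $Q$ be the Tjurina algebra of $W$. The polynomial $W^\circ$ is weighted homogeneous of weight one, with each $z_i$ of weight $1/m$. The Euler derivation sends $W$ to $W+\lambda^{2m}$, so $\lambda^{2m}=0$ in $Q$. The partial derivatives give
\[
y_iz_i=0,\qquad y_i^2+mz_i^{m-1}+2m\lambda^{2m-1}=0,\qquad(u_i,v_i)^5=0
\]
in $Q$. Multiplying the middle relation by $y_i$ gives $y_i^3=-2my_i\lambda^{2m-1}$, so $y_i^6=0$. Multiplying it by $z_i$ gives $z_i^m=-2z_i\lambda^{2m-1}$. Hence $z_i^m\in\mathfrak z^{m+1}$, where $\mathfrak z=(z_1,\dots,z_r)Q$.

The graded algebra $B=k[z_1,\dots,z_r]/(z_1^m,\dots,z_r^m)$ has socle degree $\sigma=r(m-1)$. The hard Lefschetz theorem for $(\mathbb P^{m-1})^r$ says that $\lambda^{2c-\sigma}\colon B_{\sigma-c}\to B_c$ is bijective for $c\ge\sigma/2$; see \cite{St}. Take $c=\lceil\sigma/2\rceil+m$, so that $2c-\sigma\ge2m$. Then every form of degree $c$ in the $z_i$ lies in the homogeneous ideal $(z_1^m,\dots,z_r^m,\lambda^{2m})$. Therefore $\mathfrak z^c\subset\mathfrak z^{c+1}$, and $\mathfrak z^c=0$ by Nakayama's lemma.

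A monomial that is nonzero in $Q$ thus has degree at most $(c-1)+5r+4r$. So $Q$ is finite dimensional, with Loewy length at most $c+9r$.
\end{proof}

\begin{lemma}\label{lem:slow}
One has $\udim\MF(W)\ge2r(m-2)$.
\end{lemma}

\begin{proof}
Let $X^\circ$ be the external tensor product of $r$ copies of $X_m$, a matrix factorization of $W^\circ$. Put $b=(z_1\cdots z_r)^{m-2}$. We first check that $b$ is not null-homotopic on $X^\circ$. By Krull's intersection theorem, $z^{m-2}$ remains a non-boundary in $\End(X_m)$ modulo some power of the maximal ideal. The $r$-th tensor power over $k$ of this finite dimensional complex is a quotient of $\End(X^\circ)$. By the K\"unneth formula, $b$ is not a boundary there.

Choose odd endomorphisms $\eta_i$ of $X^\circ$ with $\delta\eta_i=z_i^{m-1}$. Put $\xi_i=\lambda^{m-1}b/z_i^{m-2}$, so that $\sum_i\xi_iz_i^{m-1}=\lambda^mb$. The matrix factorization $X=X^\circ\otimes\{\lambda^m;\lambda^m\}$ of $W$ has differential $d_{X^\circ}+\lambda^m\gamma$, where $\gamma=\iota+\theta$. The operator $\gamma$ squares to one and anticommutes with $d_{X^\circ}$ and the $\eta_i$. Hence
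\[
f=b\gamma-2\sum_{i=1}^r\xi_i\eta_i
\]
is an odd closed endomorphism of $X$.

Let $\gamma'=\iota-\theta$. Then $1,\gamma,\gamma',\gamma\gamma'$ form a basis of $\End(X)$ as a left module over $\End(X^\circ)$. Their supercommutators with $\gamma$ are $0,2,0,2\gamma'$, none of which involves $\gamma$. So taking the coefficient of $\gamma$ sends boundaries of $\End(X)$ to boundaries of $\End(X^\circ)$. It sends $f$ to $b$. Therefore $f$ is not null-homotopic.

The ideal $I=(z_1,\dots,z_r,u_1,\dots,u_r)$ is generated by half of the variables and contains $W$. Both $b$ and the $\xi_i$ lie in $I^{r(m-2)}$, and hence so do the entries of $f$. Proposition~\ref{prop:half} gives $\gt(M_I)\ge2r(m-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} ii)]
Take $r$ even and $m=r+1$. Lemma~\ref{lem:slow}, Theorem~\ref{thm:main} and Lemma~\ref{lem:tjurina} give
\[
2r^2-2r\le\udim\MF(W)\le4\ell_\tau-2\le2r^2+40r+2 .
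\]
Now let $r\to\infty$.
\end{proof}

\section{The graded case}\label{sec:graded}

Let $w$ be homogeneous of degree $e\ge3$. Its Milnor algebra is a graded complete intersection with socle degree $n(e-2)$, so $\ell_\mu=n(e-2)+1$. Theorem~\ref{thm:main} therefore gives, for every nonzero $M\in\MF(w)$,
\begin{equation}\label{eq:homog}
\gt(M)\le2n(e-2)-n(e-3)=n(e-1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
By \cite{O1}, $\Dgr(A)$ is the homotopy category of graded matrix factorizations of $w$, and $(e)\cong[2]$. Let $U\colon\Dgr(A)\to\MF(w)$ forget the grading and complete. The cohomology of the Hom complexes has finite length, so completion does not change it, and
\[
\Hom_{\MF(w)}(UX,UY)=\bigoplus_{j\in\Z}\Hom_{\Dgr(A)}(X,Y(j)).
\]
In particular, $U$ is faithful and $\Dgr(A)$ is Ext-finite.

Let $G=M\oplus\dots\oplus M(e-1)$. The class $\langle G\rangle_0$ contains every twist of $M$, so $U$ sends $G$ co-ghosts to $UM$ co-ghosts. By \eqref{eq:homog}, Lemma~\ref{lem:coghost} and faithfulness, any composition of $n(e-1)+1$ co-ghosts for $G$ is zero. Lemma~\ref{lem:coghost} now gives $\gt(G)\le n(e-1)$.

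For the lower bound, the Fermat polynomial takes the form in Example~\ref{ex:fermat} after rescaling variables. The factorizations $M_I$ and $M_{I'}$ of that example have graded lifts. Take $M$ to be a lift of $M_I$. The exact functor $U$ does not increase levels, and $\langle UG\rangle_0=\langle M_I\rangle_0$. Hence $\gt(G)\ge n(e-2)$.
\end{proof}

Let $V\subset\mathbb P^{n-1}$ be a smooth hypersurface of degree $n\ge3$, with homogeneous coordinate ring $A$. Orlov \cite{O1} constructed an equivalence $\operatorname{D}^{\operatorname{b}}(\operatorname{coh}V)\cong\Dgr(A)$. By \cite[Section 5]{BFK}, it can be chosen so that the twist $(1)$ corresponds to $\{1\}=L_{\mathcal O}\circ(-\otimes\mathcal O(1))$, where $L_{\mathcal O}$ is the spherical twist by $\mathcal O_V$. Theorem~\ref{thm:graded} then reads as follows.

\begin{corollary}\label{cor:CY}
For every nonzero $E\in\operatorname{D}^{\operatorname{b}}(\operatorname{coh}V)$, the object $E\oplus E\{1\}\oplus\dots\oplus E\{n-1\}$ has generation time at most $n(n-1)$. If $n$ is even and $V$ is the Fermat hypersurface, then for some $E$ its generation time is at least $n(n-2)$.
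\end{corollary}

\begin{remark}
For the Fermat polynomial of degree $e\ge3$ in an even number $n$ of variables, we have shown that
\[
n(e-2)\le\udim\Dsg(S)\le n(e-1).
\]
We have not determined the exact value. In particular, we do not know whether $n(e-2)$ is an upper bound for every homogeneous isolated singularity.
\end{remark}

\end{document}
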